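\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\PT}{PT}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{The quiver of the algebra of the monoid of all partial functions on a set via tensor powers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The ordinary quiver of an algebra records the extensions between its simple modules. Stein computed it for $\C\PT_n$, where $\PT_n$ is the monoid of partial functions on an $n$-element set. We give a short proof of his theorem. The regular module is $(\C\oplus V)^{\otimes n}$, where $V$ is the natural module, so $V^{\otimes r}$ is projective for $r\leq n$. A single element of the algebra counts the distinct letters of a word, and this identifies the Loewy series of $V^{\otimes r}$. The quiver is then read from the second layer. Apart from basic module theory, the only result we use is Pieri's rule.
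\end{abstract}

\section{Introduction}

When the algebra of a finite monoid is not semisimple, a first question is how its simple modules extend one another, that is, what its quiver is. Saliola \cite{Saliola} answered this for left regular bands, and Margolis and Steinberg \cite{MS} treated the much larger class of rectangular monoids. For the monoid $\PT_n$ of all partial functions on $n$ points, Putcha \cite{Putcha} found that every arrow lowers the rank, and Stein \cite[Theorem 3.8]{Stein2016} gave the complete answer. The vertices are the Young diagrams with at most $n$ boxes. There is one arrow from $\beta$ to $\alpha$ for each way of reaching $\beta$ by deleting a box of $\alpha$ and then adding two boxes in different columns.

Stein's proof is a chain of reductions. He shows by M\"obius inversion that $\C\PT_n$ is isomorphic to the algebra of a category of epimorphisms, and passes to a skeleton by Morita equivalence. He then classifies the irreducible morphisms, applies the theorem of Margolis and Steinberg \cite{MS} and Li \cite{Li} on quivers of EI-categories, and evaluates the resulting multiplicities with characters. Later work on the global dimension \cite{Stein2019}, on the projective modules \cite{MargolisStein} and, most recently, on the quiver of $G\wr\PT_n$ \cite{Stein2026} also goes through a category algebra.

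In this paper we prove Stein's theorem without these reductions. Let $V=\C^n$ be the natural module, so that $V^{\otimes r}$ has a basis of words of length $r$. We make two observations. First, the regular module is $(\C\oplus V)^{\otimes n}$, so $V^{\otimes r}$ is projective for $r\leq n$. Second, some element of $\C\PT_n$ multiplies every word by its number of distinct letters. Homomorphisms preserve the eigenvalues of this element, and it follows that the Loewy series of $V^{\otimes r}$ is the filtration by the number of distinct letters. The arrows therefore come from the words in which exactly two positions carry the same letter. The proof is in Section~\ref{sec:quiver}. In Section~\ref{sec:other} we recover two more results of \cite{Stein2016} as by-products.

Several of the ingredients have appeared before. The splitting in Lemma~\ref{lem:regular} is the monoid version of one used by Pirashvili \cite{Pirashvili} for functors on finite pointed sets, and Steinberg \cite{Steinberg} obtains projective modules of the full transformation monoid from its natural module in a similar way. Written out, the splitting is the M\"obius change of basis of \cite{Stein2016}, but we need it only as a map of modules, so there is no product formula to verify. Lemma~\ref{lem:simple} is a case of the classical Munn--Ponizovski\u{\i} construction. The modules $L^\alpha$ and $P^\beta$ below were identified as the simple and the indecomposable projective modules by Margolis and Stein \cite{MargolisStein}, whose proof of projectivity uses the category algebra. Maliakas and Stergiopoulou \cite{MaSt} construct $L^\alpha$ as a quotient of a Schur module. The eigenprojections of our counting element are Solomon's idempotents for the rook monoid \cite{Solomon}, and the final appeal to Pieri's rule is as in \cite{Stein2016}. Our contribution is the direct argument that leads from tensor powers to the quiver. It relies on none of the results quoted in this introduction, except Pieri's rule.

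\section{Preliminaries}

\subsection{Representations}

Algebras and modules are finite dimensional over $\C$, and modules are left modules unless we say otherwise. The \emph{radical} $\Rad M$ of a module $M$ is the intersection of the kernels of all homomorphisms from $M$ to simple modules. It is the smallest submodule with semisimple quotient, and it commutes with direct sums.

The \emph{quiver} of an algebra has a vertex for each isomorphism class of simple modules, and $\dim\Ext^1(L,L')$ arrows from $L$ to $L'$. Let $P$ be projective with $P/\Rad P\cong L$. Every homomorphism $P\to L'$ vanishes on $\Rad P$, so $\Ext^1(L,L')\cong\Hom(\Rad P,L')$. Thus
\begin{equation}\label{eq:arrows}
\#\{\text{arrows }L\to L'\}=\text{the multiplicity of $L'$ in }\Rad P/\Rad^2P.
\end{equation}

\subsection{The symmetric group}

We write $\alpha\vdash k$ if $\alpha$ is a Young diagram with $k$ boxes, and $S^\alpha$ for the corresponding simple $S_k$-module. The group $S_0$ is trivial. We denote by $\tr_d$ the trivial $S_d$-module, and by $\otimes_G$ the tensor product over $\C G$. The following special case of Young's rule can be found in \cite[Section 2.8]{JK}.

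\begin{thm}[Pieri's rule]\label{thm:pieri}
If $\gamma\vdash m$, then $\Ind_{S_m\times S_d}^{S_{m+d}}(S^\gamma\otimes\tr_d)\cong\bigoplus_\lambda S^\lambda$, where $\lambda$ runs once over the diagrams obtained by adding $d$ boxes to $\gamma$, all in different columns.
\end{thm}

\subsection{Partial functions and words}

Fix $n\geq1$, and put $A=\C\PT_n$ and $\overline{k}=\{1,\ldots,k\}$. Functions are composed from right to left. The \emph{natural module} $V$ has basis $v_1,\ldots,v_n$, with $fv_i=v_{f(i)}$ if $i\in\dom f$ and $fv_i=0$ otherwise. The monoid acts diagonally on tensor products. On the trivial module $V^{\otimes0}=\C$, every $f\in\PT_n$ acts as the identity.

A \emph{word} of length $r$ is a total function $x\colon\overline{r}\to\overline{n}$. Its \emph{rank} is $|\im x|$, the number of its distinct letters. Its \emph{kernel} is the partition of $\overline r$ into the non-empty fibers of $x$. We identify $x$ with the basis vector $v_{x(1)}\otimes\cdots\otimes v_{x(r)}$ of $V^{\otimes r}$. Then $f\in\PT_n$ sends $x$ to the word $fx$ if $\im x\subseteq\dom f$, and to $0$ otherwise. This commutes with the right action $x\mapsto x\sigma$ of $S_r$. Neither action raises the rank, so
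\[
F^r_j=\operatorname{span}\{\text{words of length $r$ and rank at most $j$}\}\qquad(j\in\mathbb{Z})
\]
is an $(A,\C S_r)$-sub-bimodule of $V^{\otimes r}=F^r_r$.

\section{The quiver of $\C\PT_n$}\label{sec:quiver}

By \eqref{eq:arrows}, we have to find projective modules and their first two Loewy layers. We begin with the regular module.

\begin{lem}\label{lem:regular}
As left $A$-modules,
\[
A\cong(\C\oplus V)^{\otimes n}\cong\bigoplus_{r=0}^{n}\bigl(V^{\otimes r}\bigr)^{\oplus\binom{n}{r}}.
\]
In particular, $V^{\otimes r}$ is projective for $0\leq r\leq n$.
\end{lem}

\begin{proof}
View $f\in\PT_n$ as a total function on $\{0,\ldots,n\}$ that sends every point outside $\dom f$ to $0$. Let $W$ have basis $w_0,\ldots,w_n$, with $fw_i=w_{f(i)}$. The map $g\mapsto w_{g(1)}\otimes\cdots\otimes w_{g(n)}$ is a bijection between bases of $A$ and $W^{\otimes n}$, and it commutes with the left action. Finally, $W\cong\C\oplus V$, where $\C$ is spanned by $w_0$ and $V$ by the vectors $w_i-w_0$.
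\end{proof}

For $0\leq k\leq n$, put $I_k=V^{\otimes k}/F^k_{k-1}$. The injective words of length $k$ form a basis of $I_k$. For an $S_k$-module $U$ and for $\alpha\vdash k$, define
\[
L(U)=I_k\otimes_{S_k}U,\qquad L^\alpha=L(S^\alpha).
\]

Let $d_i\in\PT_n$ be the partial identity that is undefined only at $i$. It kills the words containing the letter $i$ and fixes all other words. Hence the element $N=\sum_{i=1}^n(1-d_i)$ of $A$ counts letters:
\begin{equation}\label{eq:count}
Nx=(\rank x)\,x\qquad\text{for every word }x.
\end{equation}
In particular, $N$ acts on $I_k$, and so on $L(U)$, as the scalar $k$.

\begin{lem}\label{lem:simple}
The modules $L^\alpha$, for $\alpha\vdash k$ and $0\leq k\leq n$, are simple and pairwise non-isomorphic.
\end{lem}

\begin{proof}
For a $k$-element set $X\subseteq\overline n$, let $u_X$ be the word that lists $X$ in increasing order. These words form a basis of $I_k$ over $\C S_k$, so $L^\alpha=\bigoplus_Xu_X\otimes S^\alpha$. For $\sigma\in S_k$, the partial bijection $u_Y\sigma u_X^{-1}$ has domain $X$. It sends $u_X\otimes s$ to $u_Y\otimes\sigma s$ and kills the other summands. As $S^\alpha$ is simple, every non-zero vector therefore generates $L^\alpha$. The action of $N$ determines $k$. The action of the elements $u_X\sigma u_X^{-1}$ on the image of $u_Xu_X^{-1}$ then determines $S^\alpha$.
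\end{proof}

\begin{prop}\label{prop:radical}
Every simple $A$-module is isomorphic to some $L^\alpha$, and
\[
\Rad F^r_j=F^r_{j-1}\qquad(0\leq j\leq r\leq n).
\]
\end{prop}

\begin{proof}
The words of length $r$ and rank $j$ with a given kernel are the words $yp$, where $p\colon\overline r\to\overline j$ is a fixed onto function and $y$ runs over the injective words of length $j$. They span a copy of the $A$-module $I_j$ in $F^r_j/F^r_{j-1}$. So this quotient is a direct sum of copies of $I_j=L(\C S_j)$, one for each kernel. By Maschke's theorem it is a direct sum of modules $L^\alpha$, and hence $\Rad F^r_j\subseteq F^r_{j-1}$. By Lemma~\ref{lem:regular}, it also follows that every composition factor of $A$ is some $L^\alpha$. This proves the first claim.

Next, $F^r_j$ is generated by its words of rank exactly $j$. Indeed, the kernel of a word $x\in F^r_j$ can be refined to a partition with $j$ blocks, and if $y$ is a word with this finer kernel, then $x=fy$ for some $f\in\PT_n$. Now let $\varphi\colon F^r_j\to L^\alpha$ be a non-zero homomorphism, with $\alpha\vdash k$. Since $\varphi$ commutes with $N$, it kills every word of rank different from $k$, by \eqref{eq:count}. It cannot kill all the generators, so $k=j$ and $\varphi(F^r_{j-1})=0$. Hence $F^r_{j-1}\subseteq\Rad F^r_j$.
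\end{proof}

Let $\beta\vdash r$ with $r\leq n$. Choose an idempotent $e\in\C S_r$ with $\C S_re\cong S^\beta$, and put $P^\beta=V^{\otimes r}e$. For any $(A,\C S_r)$-bimodule $M$, the module $Me\cong M\otimes_{S_r}S^\beta$ is a direct summand of $M$, and its radical is $(\Rad M)e$. So $P^\beta$ is projective, and Proposition~\ref{prop:radical} gives
\begin{equation}\label{eq:layers}
\Rad^iP^\beta/\Rad^{i+1}P^\beta\cong(F^r_{r-i}/F^r_{r-i-1})\otimes_{S_r}S^\beta.
\end{equation}
For $i=0$ this is $L^\beta$. For $i=1$ it is zero if $r\leq1$, because there are then no words of length $r$ and rank $r-1$. The next lemma computes it in the remaining cases.

\begin{lem}\label{lem:second}
Let $\beta\vdash k+1$ with $1\leq k<n$. Let $(S^\beta)^{S_2}$ be the $S_{k-1}$-module of vectors fixed by the group $S_2$ of permutations of $\{k,k+1\}$. Then
\[
\Rad P^\beta/\Rad^2P^\beta\cong L\bigl(\Ind_{S_{k-1}}^{S_k}(S^\beta)^{S_2}\bigr).
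\]
\end{lem}

\begin{proof}
A word of length $k+1$ and rank $k$ has exactly one pair of positions with equal letters. So $F^{k+1}_k/F^{k+1}_{k-1}$ is a direct sum of copies of $I_k$, one for each pair, and $S_{k+1}$ permutes these copies transitively. The copy for $\{k,k+1\}$ is obtained by doubling the last letter of each injective word. Its stabilizer is $H=S_{k-1}\times S_2$, where $S_{k-1}$ acts on $I_k$ as a subgroup of $S_k$ and $S_2$ acts trivially. Therefore $F^{k+1}_k/F^{k+1}_{k-1}\cong I_k\otimes_H\C S_{k+1}$ as bimodules, and by \eqref{eq:layers},
\begin{align*}
\Rad P^\beta/\Rad^2P^\beta&\cong I_k\otimes_HS^\beta\cong I_k\otimes_{S_{k-1}}(S^\beta)^{S_2}\\
&\cong I_k\otimes_{S_k}\Ind_{S_{k-1}}^{S_k}(S^\beta)^{S_2}.\qedhere
\end{align*}
\end{proof}

\begin{example}
Let $n\geq4$ and $\beta=[3,1]$. Then $(S^\beta)^{S_2}\cong S^{[2]}\oplus S^{[1,1]}$, which induces to $S^{[3]}\oplus S^{[2,1]}\oplus S^{[2,1]}\oplus S^{[1,1,1]}$. So four arrows leave $[3,1]$: one to $[3]$, two to $[2,1]$ and one to $[1,1,1]$.
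\end{example}

The same calculation for an arbitrary diagram gives Stein's theorem.

\begin{thm}\label{thm:main}
The quiver of $\C\PT_n$ has one vertex $L^\alpha$ for each Young diagram $\alpha$ with at most $n$ boxes, the empty diagram included. The number of arrows from $L^\beta$ to $L^\alpha$ is the number of Young diagrams $\gamma$ such that $\gamma$ is obtained by removing one box from $\alpha$, and $\beta$ is obtained by adding two boxes to $\gamma$ in different columns. In particular, there are no such arrows unless $\beta$ has exactly one more box than $\alpha$.
\end{thm}

\begin{proof}
Lemma~\ref{lem:simple} and Proposition~\ref{prop:radical} give the vertices. By \eqref{eq:arrows}, the number of arrows is the multiplicity of $L^\alpha$ in $\Rad P^\beta/\Rad^2P^\beta$. If $\beta$ has at most one box, this module is zero and no $\gamma$ exists. Otherwise Lemma~\ref{lem:second} applies. By Frobenius reciprocity and Pieri's rule with $d=2$, we have $(S^\beta)^{S_2}\cong\bigoplus_\gamma S^\gamma$, summed over the diagrams $\gamma$ from which $\beta$ is obtained by adding two boxes in different columns. By Pieri's rule with $d=1$, each such $\gamma$ contributes one copy of $L^\alpha$ for every $\alpha$ obtained by adding a box to $\gamma$.
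\end{proof}

\begin{rem}
Our labels for the vertices agree with the Munn--Ponizovski\u{\i} labels used in \cite{Stein2016}. Indeed, for $\alpha\vdash k$, the partial functions of rank less than $k$ annihilate $L^\alpha$. The partial identity on $\overline k$ maps $L^\alpha$ onto $u_{\overline k}\otimes S^\alpha$, on which the maximal subgroup $S_k$ acts as on $S^\alpha$.
\end{rem}

\section{Other consequences for $\C\PT_n$}\label{sec:other}

The proof of Theorem~\ref{thm:main} is complete. We now show that two further results of \cite{Stein2016} follow from the same description of the regular module.

\subsection{Loewy series of $\C\PT_n$}

Let $S(r,j)$ denote the number of partitions of an $r$-element set into $j$ blocks. The following was first obtained in \cite[Section 4.2]{Stein2016}.

\begin{cor}
For $i\geq1$,
\[
\dim\Rad^i\C\PT_n=\sum_{r=i+1}^{n}\binom nr\sum_{j=1}^{r-i}S(r,j)\binom nj\,j!.
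\]
In particular, $\C\PT_n$ has Loewy length $n$.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:regular} and Proposition~\ref{prop:radical}, $\Rad^iA$ is the direct sum of $\binom nr$ copies of $F^r_{r-i}$ for each $r$. There are $S(r,j)\binom nj j!$ words of length $r$ and rank $j$. The resulting sum vanishes exactly when $i\geq n$.
\end{proof}

\subsection{The category of epimorphisms}

Let $E_n$ be the category of subsets of $\overline n$ and onto functions between them. Its algebra $\C E_n$ has the morphisms as a basis. The product of two morphisms is their composite if this is defined, and zero otherwise. The next statement is \cite[Proposition 3.2]{Stein2016}, the starting point of the original proof.

\begin{cor}
The algebras $\C\PT_n$ and $\C E_n$ are isomorphic.
\end{cor}

\begin{proof}
By Lemma~\ref{lem:regular}, $A\cong\bigoplus_{X\subseteq\overline n}V^{\otimes X}$, where $V^{\otimes X}$ has the total functions $X\to\overline n$ as a basis. An onto function $t\colon X\to Y$ gives a homomorphism $t^*\colon V^{\otimes Y}\to V^{\otimes X}$, $y\mapsto yt$, and $(st)^*=t^*s^*$. The inclusion $\iota\colon Y\to\overline n$ generates $V^{\otimes Y}$. It is killed by $d_i$ for $i\in Y$ and fixed by $d_i$ for $i\notin Y$. So any homomorphism $V^{\otimes Y}\to V^{\otimes X}$ sends $\iota$ to a linear combination of functions with image exactly $Y$. These functions are the vectors $t^*(\iota)$, so the maps $t^*$ form a basis of $\Hom_A(V^{\otimes Y},V^{\otimes X})$. Hence $A\cong\End_A(A)^{\mathrm{op}}\cong\C E_n$.
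\end{proof}

\end{document}
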